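\documentclass[12pt]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}

\begin{document}

\title{Anomalous localisation at arbitrary energies in the aperiodic Kronig-Penney model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Special cross-correlations of the disorder are known to give the Kronig-Penney model one anomalously localised state, which lies near the band centre and has stretching exponent $1/2$. We prove that the number of such states, their energies and their exponents can all be prescribed. Starting from uncorrelated disorder, an arbitrarily small stationary change of an arbitrarily small fraction of the barriers produces anomalous localisation on any countable set of energies inside the bands, even a dense one. Each energy can be given its own exponent in $(0,1)$ and carries a Dyson singularity, whose leading term we determine. We also establish two limitations. Weak disorder generated by a local rule confines the anomalies to the vicinity of the band centres and edges, and small changes of the disorder cannot suppress exponential localisation on a set of positive capacity.
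\end{abstract}

Pacs: 73.20.Jc, 73.20.Fz, 71.23.An

\section{Introduction}

Correlations of the disorder can reshape the electronic states of a one-dimensional system, and the aperiodic Kronig-Penney model is one of the main settings in which this has been studied~\cite{IKM12}. For weak disorder the localisation length is usually given by a formula containing only binary correlators. Hern\'andez-Herrej\'on, Izrailev and Tessieri~\cite{HIT10} analysed three departures from it. Two are the band-centre and band-edge anomalies, which have been extended to correlated potentials in the Anderson model~\cite{SS08,THI15}.

The third anomaly is the subject of this paper. If the strength of each barrier is a particular function of the two adjacent spacings, there is an energy near the band centre at which $\log|\psi_n|$ performs an unbiased random walk~\cite{HIT10}. Exponential localisation is then replaced by a stretched-exponential law with exponent $1/2$, as in the chain with off-diagonal disorder~\cite{Fle77}. In that chain the anomaly comes with Dyson's singularity of the density of states~\cite{Dys53,Egg78}. Sharp results are now available for the singularity~\cite{KV17} and for the nearby Lyapunov exponent~\cite{DSS24,CGGH25}, and long-range correlations of the couplings are known to change the exponents~\cite{RI99,Che05}. In all these works the anomalous energy is an isolated point, fixed by a symmetry or by an algebraic identity.

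Correlations have also been designed to give extended states at chosen energies~\cite{Dun90,Rod12,Kim26}. On the other hand, for regular classes of correlated potentials the zeros of the Lyapunov exponent are discrete~\cite{ADZ23} or absent~\cite{PS26}. It is natural to ask where anomalous localisation can occur, and with which exponents.

We show that it can occur on any countable set of energies inside the bands, with independently prescribed exponents. The structural disorder is left as it is, and the compositional disorder is changed as little as one wishes. The result is exact: at every chosen energy the transfer matrices become diagonal in a stationary random frame, and their diagonal entries follow a process fixed in advance.

The construction draws on several older ideas. Exchanging expanding and contracting directions by rare perturbations is the mechanism of the Ma\~n\'e-Bochi theorem~\cite{Boc02,BV05}. That theorem makes Lyapunov exponents vanish for generic cocycles, but it does not prescribe the subexponential behaviour which remains. Treating a countable list of energies one at a time recalls the constructions of dense embedded eigenvalues for decaying potentials~\cite{Nab86,Sim97}. The Lie-algebraic step follows standard control theory~\cite{JS72}. What we add is exact control at one energy with no effect on the preceding ones, within a stationary ensemble and with estimates strong enough to give the density of states.

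Sec.~\ref{model} introduces the model. The anomalous states are constructed in Sec.~\ref{exist}, and the associated singularities of the density of states are derived in Sec.~\ref{dos}. Sec.~\ref{limits} deals with the limitations, and Sec.~\ref{conclu} contains our conclusions.

\section{Localisation of the electronic states: general framework}
\label{model}

\subsection{Definition of the model}

In units with $\hbar^2/2m=1$, the Schr\"odinger equation is
\begin{equation}
-\psi''(x)+\sum_{n}(U+u_n)\,\delta(x-x_n)\,\psi(x)=E\psi(x),
\qquad x_{n+1}-x_n=a+\Delta_n .
\label{kp}
\end{equation}
The sequence $(u_n,\Delta_n)$ is stationary, ergodic and bounded, and the spacings $a+\Delta_n$ are bounded away from zero. We write $\langle\cdot\rangle$ for the disorder average and $\|\cdot\|_p$ for the corresponding $L^p$ norm. The word ``mixing'' has its ergodic-theoretic meaning. The disorder is \emph{finitely dependent} if, for some $r_0$, families of cells more than $r_0$ apart are independent.

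In Secs.~\ref{exist} and~\ref{dos} we assume that almost periodic stretches can occur, in the sense that
\begin{equation}
\PP\big(|u_n|<\delta,\ |\Delta_n|<\delta \mbox{ for } 1\le n\le \ell\big)>0
\qquad\mbox{for all } \delta>0,\ \ell\ge1 .
\label{clean}
\end{equation}
This holds for independent cells whose distribution has $(0,0)$ in its support, such as the box distribution of~\cite{HIT10}. It also holds for finite moving averages of such variables and for the perfect lattice. The disorder need not be weak.

\subsection{The transfer-matrix approach}

Let $E=q^2$ and $\Psi_n=(\psi(x_n),\psi'(x_n-0))^{\rm T}$. Then $\Psi_{n+1}=T_n(E)\Psi_n$, where $T_n(E)=T(E;u_n,\Delta_n)$ and
\begin{equation}
T(E;u,\Delta)=
\begin{pmatrix}\cos q(a+\Delta)&q^{-1}\sin q(a+\Delta)\\
-q\sin q(a+\Delta)&\cos q(a+\Delta)\end{pmatrix}
\begin{pmatrix}1&0\\U+u&1\end{pmatrix}.
\label{transfer}
\end{equation}
For the perfect lattice the trace is $2\cos ka=2\cos qa+(U/q)\sin qa$. We denote by $\mathcal B$ the set of energies $E>0$ with $|\cos ka|<1$, i.e., the interior of the bands. Note that $\sin qa\ne0$ on $\mathcal B$.

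The inverse localisation length and the integrated density of states, both per cell, are
\begin{equation}
\lambda(E)=\lim_{n\to\infty}\frac1n\big\langle\log\|T_{n-1}\cdots T_0\|\big\rangle,
\qquad
N(E)=\lim_{n\to\infty}\frac{\theta_n(E)}{\pi n}.
\label{defs}
\end{equation}
Here $\theta_n$ is the Pr\"ufer angle of a real solution, $\Psi_n\propto(\sin\theta_n,\cos\theta_n)^{\rm T}$, lifted to $\R$ in the usual way~\cite{PF92}.

A fixed energy is almost surely not an eigenvalue of an ergodic model~\cite{PF92}. As in the random-walk analysis of~\cite{HIT10}, a stretched-exponential law is therefore a statement about fluctuations. We call an energy \emph{anomalously localised with exponent $\alpha$} if it has a solution for which $n^{-\alpha}\log|\Psi_n|$ converges in distribution to a non-degenerate centred limit.

\section{Existence of anomalously localised states at prescribed energies}
\label{exist}

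Write $D(w)=\mathrm{diag}(e^{w},e^{-w})$. Given a sequence $w_n$, define $S_n$ by $S_0=0$ and $S_{n+1}-S_n=w_n$. Primes will refer to the model with disorder $(u'_n,\Delta_n)$. This section is devoted to the following result.

\begin{theorem}
\label{main}
Assume~(\ref{clean}). Let $E_1,E_2,\ldots$ be a finite or infinite list of distinct energies in $\mathcal B$. For each $j$, let $w^{(j)}_n$ be a stationary, mixing, integrable sequence with zero mean; take these sequences independent of each other and of the disorder. For every $0<\varepsilon<1$ there is a sequence $u'_n$ with the following properties.
\begin{enumerate}
\item[(i)] The disorder $(u'_n,\Delta_n)$ is stationary and ergodic, and it is mixing if $(u_n,\Delta_n)$ is. Moreover $|u'_n-u_n|\le\varepsilon$ and $\PP(u'_n\ne u_n)\le\varepsilon$.
\item[(ii)] For every $j$ there are matrices $B^{(j)}_n\in\SL$, jointly stationary with the other sequences, such that almost surely
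\begin{equation}
T'_n(E_j)=B^{(j)}_{n+1}\,D\big(w^{(j)}_n\big)\,\big(B^{(j)}_n\big)^{-1}
\qquad\mbox{for all } n .
\label{conj}
\end{equation}
In particular $\lambda'(E_j)=0$.
\item[(iii)] Suppose that $(u_n,\Delta_n)$ is finitely dependent and that, for some $\beta<1$, $\|S^{(j)}_n\|_p\le C_p|n|^\beta$ for all $p<\infty$. Then all the moments of $\log\|B^{(j)}_0\|$ are finite.
\end{enumerate}
\end{theorem}

\subsection{Control of the transfer matrix at several energies}

We first show that a weakly perturbed segment of the lattice can have any prescribed transfer matrices at $m$ energies at once.

Let $G=\SL^m$, with Lie algebra $\mathfrak g$. For $v,\Delta\in\R^\ell$, let $\Phi(v,\Delta)\in G$ have components
\[
T(E_j;v_\ell,\Delta_\ell)\cdots T(E_j;v_1,\Delta_1),\qquad j=1,\ldots,m .
\]
Put $P_j=T(E_j;0,0)$ and $P=(P_1,\ldots,P_m)$. A single cell with $\Delta=0$ contributes $P\exp(vX)$, where
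\[
X=(Y,\ldots,Y),\qquad Y=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Each $P_j$ is conjugate to a rotation and has no real eigenvector. Hence the closure $\mathbb T$ of $\{P^n:n\in\mathbb Z\}$ is compact, and $P^L\to I$ along a sequence $L\to\infty$.

\begin{lemma}
\label{control}
Let $\mathcal K\subset G$ be compact and $\delta>0$. For every sufficiently large $\ell$ there are $\delta'>0$ and a Borel map $v:\mathcal K\times(-\delta',\delta')^\ell\to(-\delta,\delta)^\ell$ such that $\Phi(v(g,\Delta),\Delta)=g$.
\end{lemma}

\begin{proof}
\emph{Step 1. The elements $X_n=P^{-n}XP^n$, $n\ge0$, generate $\mathfrak g$.}
Let $\mathfrak h$ be the Lie algebra which they generate. The nilpotent matrices $Y$ and $P_j^{-1}YP_j$ have different kernels, so they generate $\mathfrak{sl}(2,\R)$. Thus $\mathfrak h$ projects onto each factor.

Since $\mathfrak{sl}(2,\R)$ is simple, the projection of $\mathfrak h$ on two factors $i\ne j$ is either onto or the graph of an automorphism. In the second case there is $g\in\mathrm{GL}(2,\R)$ with
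\[
gP_i^{-n}YP_i^ng^{-1}=P_j^{-n}YP_j^n\qquad(n\ge0).
\]
The case $n=0$ shows that, up to a scalar, $g=I+tY$. Conjugation by $gP_ig^{-1}$ and conjugation by $P_j$ then agree on the generators $P_j^{-n}YP_j^n$, so that $P_j=\pm gP_ig^{-1}$. Conjugation by $I+tY$ preserves the trace and the upper right entry. Therefore, with the same sign in both equations,
\[
\frac{\sin q_ja}{q_j}=\pm\frac{\sin q_ia}{q_i},\qquad \cos q_ja=\pm\cos q_ia .
\]
The sines do not vanish, so $E_i=E_j$, a contradiction.

Hence $\mathfrak h$ projects onto every pair of factors. We conclude as in Ribet's lemma~\cite{Rib76}. Fix $i$. For each $j\ne i$, the ideal of elements of $\mathfrak h$ with zero $j$th component projects onto the $i$th factor. The iterated bracket of these ideals is supported on the $i$th factor and fills it, because $\mathfrak{sl}(2,\R)$ equals its own commutator algebra. So $\mathfrak h=\mathfrak g$.

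\emph{Step 2. Approximate control.}
Let $\mathcal A_\ell=\{P^{-\ell}\Phi(v,0):v\in(-\delta,\delta)^\ell\}$. Appending a zero to $v$ shows that $\mathcal A_\ell\subset\mathcal A_{\ell+1}$. Let $\Gamma$ be the closure of the union of these sets.

If $g\in\mathcal A_\ell$, $g'\in\mathcal A_{\ell'}$ and $L\ge\ell$, concatenation gives $P^{-L}g'P^Lg\in\mathcal A_{L+\ell'}$. Letting $P^L\to I$, we see that $\Gamma$ is a closed semigroup. A segment with a single non-zero entry gives $\exp(vX_n)\in\Gamma$ for $|v|<\delta$, and therefore for all real $v$. By Step~1 and the connectedness of $G$, we obtain $\Gamma=G$. Using $P^L\to I$ again, the products $\Phi(v,0)$ with all $|v_n|<\delta$ are dense in $G$.

\emph{Step 3. Exact control.}
Let $\Phi_n$ be the product of the first $n$ factors of $\Phi(v,0)$. Then $\Phi^{-1}\partial\Phi/\partial v_{n+1}=\Phi_n^{-1}X\Phi_n$. Let $V$ be the span of these elements. The conjugates of $X$ span $\mathfrak g$. So, if $V\ne\mathfrak g$, the set of $h\in G$ with $h^{-1}Xh\notin V$ is open and non-empty. By Step~2 we can prolong the segment until its product lies in this set, and one further cell then enlarges $V$.

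After finitely many prolongations the differential of $v\mapsto\Phi(v,0)$ is onto. There are thus a length $\ell_0$ and a non-empty open set $O\subset G$, each point of which equals $\Phi(v,0)$ for some $v\in(-\delta,\delta)^{\ell_0}$ with surjective differential.

The open sets $\mathcal A_\ell O$ increase with $\ell$ and cover $G$. They therefore contain the compact set $\mathbb T\mathcal K$ for all large $\ell$. This gives $\mathcal K\subset P^\ell\mathcal A_\ell O$: every $g\in\mathcal K$ equals $\Phi(v,0)$ for some $v\in(-\delta,\delta)^{\ell+\ell_0}$ with surjective differential. The implicit function theorem provides a continuous solution $v(g',\Delta)$ for $(g',\Delta)$ near $(g,0)$. A finite cover of $\mathcal K$ gives $\delta'$ and the Borel map.
\end{proof}

\subsection{Construction of the disorder}

We now prove parts (i) and (ii) of Theorem~\ref{main}. The barriers will be changed only inside disjoint segments, which we call \emph{slots}. The slots of level $m$ take care of the energy $E_m$ and have no effect at $E_1,\ldots,E_{m-1}$.

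\paragraph{Choice of the slots.}
For each $m$, let $\mathcal K_m\subset\SL^m$ consist of the elements whose components all have norm at most $3+\max_{j\le m}\sup_n\|P_j^n\|$. Apply Lemma~\ref{control} to $\mathcal K_m$ with $\delta=\varepsilon/2$. This gives a length $\ell_m$ and a tolerance $\delta_m$, which we may take below $\varepsilon/2$. Decrease $\delta_m$ so that any $\ell_m$ cells with $|u_n|,|\Delta_n|<\delta_m$ have a product in $\mathcal K_m$.

For every $n$ and $m$, mark the interval $[n,n+\ell_m)$ at level $m$ with probability
\begin{equation}
p_m=\varepsilon\,2^{-m}e^{-\ell_m}/\ell_m ,
\label{pm}
\end{equation}
and attach to the pair $(n,m)$ a fair sign $\pm1$. All marks and signs are independent of each other and of everything else. An interval marked at level $m$ is a slot of level $m$ if it meets no other marked interval and if $|u_n|,|\Delta_n|<\delta_m$ throughout it.

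The slots are disjoint, and a given cell lies in one with probability at most $\sum_mp_m\ell_m\le\varepsilon$. A given interval of length $\ell_m$ is a slot of level $m$ with some probability $\pi_m>0$. This follows from~(\ref{clean}) and from $\sum_{m'}p_{m'}(\ell_m+\ell_{m'})<\infty$.

The marks, the signs and the sequences $w^{(j)}$ form a mixing system. Its product with the original disorder is ergodic, and it is mixing if the disorder is. In particular, slots of every level occur infinitely often in both directions.

\paragraph{Filling the slots of level $m$.}
Suppose that the slots of lower level have been filled and that all other cells have their original values. We drop the superscript $(m)$. Let $\cdots<t_0<t_1<\cdots$ be the cells which immediately follow the slots of level $m$. The period $[t_i,t_{i+1})$ consists of a stretch, possibly empty, followed by a slot.

Let $M_i$ be the transfer matrix of the stretch at energy $E_m$, let $\rho_i=\log\|M_i\|$, and let $s_i$ be the sign attached to the slot. A rotation by $\pi/2$ conjugates $D(\rho)$ to $D(-\rho)$. The singular value decomposition can therefore be written as
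\begin{equation}
M_i=\widetilde K_i\,D(s_i\rho_i)\,K_i ,
\label{svd}
\end{equation}
where the rotations $K_i$ and $\widetilde K_i$ are Borel functions of $(M_i,s_i)$.

Rotations in the slots can thus make the $i$th stretch contribute $s_i\rho_i$ to the logarithm of the amplitude. The mismatch with the prescribed increment is
\[
f_i=S_{t_{i+1}}-S_{t_i}-s_i\rho_i .
\]
It is unbounded in general, whereas a slot can supply only a bounded correction. We therefore spread the corrections over many slots.

Let $\PP_m$ be the probability conditioned on $0$ being one of the $t_i$, which we then label $t_0$. Under $\PP_m$ the sequence $f_i$ is stationary and ergodic. Kac's formula shows that $t_1$ is integrable and that $S_{t_1}$ is integrable with mean zero. Also $\rho_0\le Ct_1$, and the signs $s_i$ are independent of all the $\rho_k$. Hence $f_0$ has mean zero.

Define $F_k$ by $F_0=0$ and $F_{k+1}-F_k=f_k$. The ergodic theorem gives $F_k=o(|k|)$, so that
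\begin{equation}
z_i=\sup_{k\in\mathbb Z}\big(F_k-F_i-|k-i|\big)
\label{zi}
\end{equation}
is finite and non-negative. The sequence $F_i+z_i=\sup_k(F_k-|k-i|)$ is $1$-Lipschitz in $i$. Consequently
\begin{equation}
c_i=f_i+z_{i+1}-z_i\qquad\mbox{satisfies}\qquad|c_i|\le1 .
\label{ci}
\end{equation}

We use Lemma~\ref{control} to choose the strengths in the slot of the $i$th period so that:
\begin{itemize}
\item at $E_1,\ldots,E_{m-1}$ its transfer matrices are the same as for the original disorder;
\item at $E_m$ its transfer matrix is $G_i=K_{i+1}^{-1}D(c_i)\widetilde K_i^{-1}$.
\end{itemize}
Since $\|G_i\|\le e<3$, these data belong to $\mathcal K_m$. Set $B_{t_i}=K_i^{-1}D(z_i)$. Eqs.~(\ref{svd}) and~(\ref{ci}) give the matrix of the whole period:
\begin{equation}
G_iM_i=K_{i+1}^{-1}D(c_i+s_i\rho_i)K_i
=B_{t_{i+1}}\,D(S_{t_{i+1}}-S_{t_i})\,B_{t_i}^{-1}.
\label{period}
\end{equation}

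\paragraph{The final disorder.}
Let $u'_n$ be the sequence obtained by filling the slots of all levels. Each cell is changed at most once, and in a slot both $|u_n|$ and $|u'_n|$ are below $\varepsilon/2$. All the rules commute with translations. This proves (i).

A slot of level higher than $m$ lies inside one stretch of level $m$, and filling it does not change its transfer matrix at $E_m$. Eq.~(\ref{period}) therefore remains valid for $u'$. For $t_i<n<t_{i+1}$ define
\begin{equation}
B_n=T'_{n-1}(E_m)\cdots T'_{t_i}(E_m)\,B_{t_i}\,D(S_{t_i}-S_n).
\label{bn}
\end{equation}
Eqs.~(\ref{period}) and~(\ref{bn}) give~(\ref{conj}) for all $n$. Finally, $\log\|B_n\|$ is stationary and $S_n/n\to0$, so $n^{-1}\log\|T'_{n-1}\cdots T'_0\|\to0$ in probability. These variables are uniformly bounded, and so $\lambda'(E_m)=0$. This proves (ii).

\subsection{The stretched-exponential law}

We next prove part (iii), which ensures that the frames $B_n$ do not mask the prescribed behaviour.

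Take $n$ so large that $R=\lfloor\sqrt n\rfloor$ exceeds $\ell_m$ and $r_0$. By~(\ref{pm}), the probability that a marked interval longer than $R$ meets $[0,n)$ is at most $(n+1)e^{-R}$. For $0\le k<\lfloor n/4R\rfloor$, consider the interval of length $\ell_m$ starting at $4Rk+R$. With probability at least $\pi_m$, it satisfies the definition of a slot of level $m$ when marked intervals longer than $R$ are ignored. These events are independent for different $k$. Hence
\[
\PP\big([0,n)\mbox{ contains no slot of level } m\big)
\le(1-\pi_m)^{\lfloor n/4R\rfloor}+(n+1)e^{-R}.
\]
It follows that $t_1$, and with it $\rho_0$, has all moments under $\PP_m$.

We now work under $\PP_m$, and we may assume $\beta\ge1/2$. Khintchine's inequality, applied to the signs, bounds the $L^p$ norm of a sum of $k$ consecutive terms $s_i\rho_i$ by $C_p\sqrt k\,\|\rho_0\|_p$ for $p\ge2$. The sequence $w$ is independent of the slots, so $\|S_{t_k}\|_p\le C_p\|t_k\|_p^\beta\le C'_p|k|^\beta$. Thus $\|F_k\|_p\le C''_p|k|^\beta$ for all $p$. From~(\ref{zi}),
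\[
\langle z_0^p\rangle\le\sum_{k\ne0}\big\langle|F_k|^p\,\mathbf 1_{|F_k|>|k|}\big\rangle
\le\sum_{k\ne0}|k|^{-p'}\big\langle|F_k|^{p+p'}\big\rangle
\le C\sum_{k\ne0}|k|^{\beta(p+p')-p'},
\]
which is finite for large $p'$.

By~(\ref{bn}), throughout the period $[0,t_1)$ we have
\[
\log\|B_n\|\le\Lambda=z_0+Ct_1+\sum_{0\le k<t_1}|w_k| ,
\]
and $\Lambda$ has all moments. By Kac's formula, the $p$th moment of $\log\|B_0\|$ under $\PP$ is at most $\pi_m$ times the $\PP_m$-average of $t_1\Lambda^p$. This completes the proof of Theorem~\ref{main}. \hfill$\square$

\medskip

To obtain stretched exponentials, choose any $\alpha_j\in(0,1)$ and $\sigma_j>0$. Let $Z_j$ be independent fractional Brownian motions with $\langle Z_j(t)^2\rangle=|t|^{2\alpha_j}$, and take
\begin{equation}
S^{(j)}_n=\sigma_jZ_j(n).
\label{fbm}
\end{equation}
The increments form a Gaussian sequence with covariance tending to zero, so they are mixing. The moment condition in (iii) holds with $\beta=\alpha_j$.

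Let the original disorder be finitely dependent. By (iii) and the Borel-Cantelli lemma, almost surely $\log\|B^{(j)}_n\|=o(|n|^\gamma)$ for every $\gamma>0$. By~(\ref{conj}), the two columns of $B^{(j)}_nD(S^{(j)}_n)$ are independent solutions $\Psi^\pm_n$ at energy $E_j$. They satisfy
\begin{equation}
\log|\Psi^\pm_n|=\pm\sigma_jZ_j(n)+o(|n|^\gamma)
\qquad\mbox{for every }\gamma>0 .
\label{stretched}
\end{equation}
\emph{Every $E_j$ is therefore anomalously localised with exponent $\alpha_j$.} For $\alpha_j=1/2$ this is the law found in~\cite{HIT10} at one energy near the band centre. We may also take $w^{(j)}=0$ for some of the energies; at these the products of transfer matrices remain bounded in probability.

\section{The anomalies of the density of states}
\label{dos}

Each anomalous energy also produces a singularity in the spectrum. To state the result, we count the large oscillations of a function or sequence $S$ on an interval. A \emph{move} of height $h$ is a subinterval $[k,l]$ with $|S_l-S_k|>h$. Let $\mathcal M$ be the largest number of non-overlapping moves which are alternately rises and falls.

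For adjacent intervals, $\mathcal M$ is additive up to an error of at most $1$. Suppose that $S$ has stationary ergodic increments and that $\mathcal M$ is integrable. Then the number of moves per unit length has an almost sure limit $\nu(h)$, and
\begin{equation}
\Big|\nu(h)-\frac{\langle\mathcal M([0,L])\rangle}{L}\Big|\le\frac1L .
\label{almostadd}
\end{equation}
Let $\kappa_\alpha$ be the value of $\nu(1)$ for fractional Brownian motion of exponent $\alpha$ in continuous time.

\begin{theorem}
\label{dyson}
Let the original disorder be finitely dependent and satisfy~(\ref{clean}), and make the choice~(\ref{fbm}) in Theorem~\ref{main}. Then for every $j$, as $\eta\to0^+$,
\begin{equation}
N'(E_j\pm\eta)-N'(E_j)=\pm\Big(\frac{\kappa_{\alpha_j}}{2}+o(1)\Big)
\Big(\frac{\sigma_j}{|\log\eta|}\Big)^{1/\alpha_j}.
\label{spike}
\end{equation}
Here $N'$ is the integrated density of states of the modified model, $0<\kappa_\alpha<\infty$, and $\kappa_{1/2}=1$.
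\end{theorem}

For $\alpha_j=1/2$ the right-hand side is $\pm\sigma_j^2/(2\log^2\eta)$ to leading order, which is Dyson's law. The proof uses the phase-counting idea of Eggarter and Riedinger~\cite{Egg78}, made rigorous for random hopping in~\cite{KV17}. We adapt it to unbounded frames and dependent increments. We drop the primes and the index $j$.

\subsection{The angular map}

Write $T_n(E+\eta)=T_n(E)Q_n$. For given initial data in a cell, the energy derivative of the final Pr\"ufer angle is $\int\psi^2\,{\rm d}x/|\Psi_{n+1}|^2$, with the integral taken over the cell. This is bounded above and below by positive constants. Hence, for small $\eta>0$, $Q_n$ advances every angle by an amount between $\eta/C$ and $C\eta$.

Let $\varphi_n$ be the angle of $B_n^{-1}\Psi_n$ at energy $E+\eta$, with $\varphi_0=0$. By~(\ref{conj}), one step of its evolution has two parts. First, $B_n^{-1}Q_nB_n$ advances the angle by an amount $\chi_n\in(0,\pi)$ with
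\begin{equation}
\eta\,\|B_n\|^{-2}/C\le\chi_n\le C\eta\,\|B_n\|^{2}.
\label{kick}
\end{equation}
Then $D(w_n)$ multiplies the tangent of the angle by $e^{2w_n}$; we use the lift which fixes all multiples of $\pi/2$.

The lifts of the $B_n$ can be chosen to move angles by at most $2\pi$. With this choice, $\theta_n-\varphi_n$ is a bounded quantity plus a multiple of $\pi$ which does not depend on $\eta$. For $\eta=0$ we have $\varphi_n=0$. Therefore
\begin{equation}
N(E+\eta)-N(E)=\lim_{n\to\infty}\frac{\varphi_n}{\pi n}.
\label{rot}
\end{equation}

The angle never crosses a multiple of $\pi/2$ backwards. In the quadrant $[r\pi/2,(r+1)\pi/2)$ put $y_n=\tan(\varphi_n-r\pi/2)$ and $\varsigma=(-1)^r$. If $\chi_n<\pi/2$ and $\tau_n=\tan\chi_n$, the angle leaves the quadrant at step $n$ exactly when $y_n\tau_n\ge1$. Otherwise
\begin{equation}
y_{n+1}=e^{2\varsigma w_n}\,\frac{y_n+\tau_n}{1-y_n\tau_n}.
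\label{ymap}
\end{equation}

Fix $0<\gamma<1/4$ and let $h=|\log\eta|$ be large. Call cell $n$ \emph{good} if $C\|B_n\|^2\le e^{\gamma h}$ and $|w_n|\le\gamma h$. In a good cell,
\begin{equation}
e^{-(1+\gamma)h}\le\tau_n\le\tau=2e^{-(1-\gamma)h}.
\label{good}
\end{equation}
By Theorem~\ref{main}(iii), the density of bad cells is $O(h^{-p})$ for every $p$.

\subsection{The number of quadrants crossed}

\paragraph{Lower bound.}
Take a maximal alternating family of moves $[k,l]$ of height $(1+2\gamma)h$ in $[0,n]$. Discard those for which cell $k$ or cell $l-1$ is bad, and discard at most as many others to restore the alternation.

Consider a remaining move of sign $\varsigma$, and suppose that $\varphi_k\ge r\pi/2$ with $(-1)^r=\varsigma$. If $\varphi_l<(r+1)\pi/2$, the angle stays in the $r$th quadrant throughout the move. Eq.~(\ref{ymap}) then gives
\[
y_{l-1}\ge\tau_k\,e^{2\varsigma(S_{l-1}-S_k)}\ge e^{(1+\gamma)h},
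\]
because $\varsigma(S_{l-1}-S_k)>(1+\gamma)h$. By~(\ref{good}) we get $y_{l-1}\tau_{l-1}\ge1$, a contradiction. So $\varphi_l\ge(r+1)\pi/2$. By induction the angle gains one quadrant for each remaining move, except possibly the first. From~(\ref{rot}),
\begin{equation}
2\big[N(E+\eta)-N(E)\big]\ge\nu\big((1+2\gamma)h\big)-O(h^{-p}).
\label{lower}
\end{equation}

\paragraph{Upper bound.}
For $r\ge1$, let $n_r$ be the first time at which $\varphi_n\ge r\pi/2$. Call the $r$th passage \emph{regular} if the cells $n_r-1,\ldots,n_{r+1}-1$ are good and $n_{r+1}-n_r\le e^{\gamma h}$. Since $\chi_n<\pi$, a cell belongs to at most three passages. The irregular passages therefore have density $O(h^{-p})$.

We claim that a regular passage contains a move of height $(1-3\gamma)h$ and sign $\varsigma=(-1)^r$. Suppose not, so that
\[
\varsigma(S_l-S_k)\le(1-3\gamma)h\qquad\mbox{for } n_r\le k\le l\le n_{r+1}.
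\]
At the start of the passage $y_{n_r}\le\tau e^{2\gamma h}$. As long as $y_k\tau\le e^{-\gamma h}/4$ for all earlier $k$ in the passage, the product of the factors $(1-y_k\tau_k)^{-1}$ is at most $2$. Iterating~(\ref{ymap}) then gives
\[
y_n\le2e^{2(1-3\gamma)h}\big(y_{n_r}+e^{\gamma h}\tau\big)\le4\tau e^{(2-4\gamma)h}.
\]
Hence $y_n\tau\le16e^{-2\gamma h}\le e^{-\gamma h}/4$ for large $h$. By induction the angle is still in the $r$th quadrant at time $n_{r+1}$, which is absurd. This proves the claim.

Discard the irregular passages, and at most as many others to restore the alternation. We obtain
\begin{equation}
2\big[N(E+\eta)-N(E)\big]\le\nu\big((1-3\gamma)h\big)+O(h^{-p}).
\label{upper}
\end{equation}
For the energy $E-\eta$ the same argument applies to $-\varphi_n$.

\subsection{The logarithmic singularity}

It remains to find $\nu(h)$ for $S_n=\sigma Z(n)$. Let $\mathcal M_L$ be the number of alternating moves of height $1$ made by $Z$ on $[0,L]$ in continuous time.

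Let $H$ be the H\"older seminorm of $Z$ on $[0,L]$ of some order $\alpha'<\alpha$; it has all moments. Every move lasts at least $H^{-1/\alpha'}$, so $\mathcal M_L\le LH^{1/\alpha'}$ is integrable and $\kappa_\alpha<\infty$. By self-similarity, $\mathcal M_L$ has the law of the number of alternating moves of height $L^{-\alpha}$ on $[0,1]$. This number diverges as $L\to\infty$, since the paths are nowhere monotone. Thus $\langle\mathcal M_L\rangle>1$ for some $L$, and~(\ref{almostadd}) gives $\kappa_\alpha>0$.

For $\alpha=1/2$, completing each move as early as possible gives a renewal process. Its intervals are distributed as the time needed by reflected Brownian motion to reach $1$, which has mean $1$. Hence $\kappa_{1/2}=1$ (see also~\cite{NP89}).

Put $d=(\sigma/h)^{1/\alpha}$. The sequence $S_n/h$ has the law of $Z(nd)$. The number of alternating moves of height $1$ made by this sampled path in $[0,L]$ is at most $\mathcal M_L$. By continuity of $Z$, it equals $\mathcal M_L$ once $d$ is small enough. Dominated convergence and~(\ref{almostadd}) give
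\[
\limsup_{h\to\infty}\,|\nu(h)/d-\kappa_\alpha|\le2/L
\]
for every $L$. Therefore $\nu(h)\sim\kappa_\alpha(\sigma/h)^{1/\alpha}$. Insert this in~(\ref{lower}) and~(\ref{upper}) with $p>1/\alpha$, and let first $h\to\infty$ and then $\gamma\to0$. This proves Theorem~\ref{dyson}. \hfill$\square$

\medskip

If the $E_j$ are dense in $\mathcal B$, the integrated density of states of the modified model is not H\"older continuous on any subinterval of the bands. This may be contrasted with the result of~\cite{AD25}, where small changes of an ergodic potential make it smooth.

\section{Limitations on the anomalous energies}
\label{limits}

\subsection{Disorder generated by a local rule}

The disorder of Theorem~\ref{main} depends on distant cells through~(\ref{zi}), whereas that of~\cite{HIT10} is a local function of the spacings. We show that this difference is unavoidable.

\begin{theorem}
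\label{rigid}
Let $(u_n,\Delta_n)=f(\xi_n,\ldots,\xi_{n+r})$, where the $\xi_n$ are independent and identically distributed, $f$ is measurable and $r$ is arbitrary. Let $\Sigma$ be the support of $(u_0,\Delta_0)$, and suppose that
\begin{equation}
0<|\mathrm{tr}\,T(E;u,\Delta)|<2\qquad\mbox{for all }(u,\Delta)\in\Sigma .
\label{tracecond}
\end{equation}
Then either $\lambda(E)>0$, or the products $T_{n-1}\cdots T_0$ are bounded in probability. In both cases $E$ is not anomalously localised.
\end{theorem}

\begin{proof}
We use the theorem of Virtser, Royer and Guivarc'h, in the form proved by Ledrappier~\cite{Led86}. It concerns a stationary ergodic Markov chain $\omega_n$ and bounded matrices $A(\omega_n)\in\SL$. If the Lyapunov exponent vanishes, there are probability measures $\mu_\omega$ on the projective line, depending measurably on $\omega$, such that $A(\omega_0)\mu_{\omega_0}=\mu_{\omega_1}$ almost surely.

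Suppose that $\lambda(E)=0$ and apply this to $\omega_n=(\xi_n,\ldots,\xi_{n+r})$. By ergodicity, the largest mass of an atom of $\mu_{\omega_n}$ is almost surely constant.

If this mass is below $1/2$, the conformal barycentre~\cite{DE86} assigns to $\mu_{\omega_n}$ a point of the hyperbolic plane, in an equivariant way. Then $T_n=C(\omega_{n+1})R_nC(\omega_n)^{-1}$ for some rotations $R_n$ and a measurable $C$ with values in $\SL$. The products are thus bounded in probability.

Otherwise let $L(\omega)$ be the set of atoms of mass at least $1/2$. It has one or two points, and $T_0L(\omega_0)=L(\omega_1)$. The space of such sets is compact in the Hausdorff metric. Divide it into finitely many classes of diameter less than $\delta$.

We now use a Ramsey argument known from the theory of block factors~\cite{HSW17}. Colour each set of indices $i_0<\cdots<i_r$ in $\{1,\ldots,J\}$ by the class of $L(\xi_{i_0},\ldots,\xi_{i_r})$. For large $J$, Ramsey's theorem gives $r+2$ indices all of whose subsets of size $r+1$ have the same colour. There are finitely many choices of these indices, and each gives the same joint law as $(\xi_0,\ldots,\xi_{r+1})$. So $L(\omega_0)$ and $L(\omega_1)$ belong to the same class with positive probability.

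Let $\delta\to0$. By compactness, there are $(u,\Delta)\in\Sigma$ and a set of one or two lines which is invariant under $T(E;u,\Delta)$. This matrix either has a real eigenvector, so that $|\mathrm{tr}\,T|\ge2$, or exchanges two lines, so that $\mathrm{tr}\,T=0$. Both alternatives contradict~(\ref{tracecond}).
\end{proof}

If $|u_n|,|\Delta_n|\le\delta$, the trace differs from $2\cos ka$ by $O(\delta)$, uniformly on bounded sets of energies. An anomalous energy in $\mathcal B$ must then satisfy $|\cos ka|=O(\delta)$ or $1-|\cos ka|=O(\delta)$, whatever the range $r$. This explains why the state of~\cite{HIT10} lies near the band centre. In that model the trace at the critical energy vanishes whenever $\Delta_n=\Delta_{n-1}$.

\subsection{The size of the anomalous set}

The countable set in Theorem~\ref{main} cannot be replaced by a set of positive logarithmic capacity on which $\lambda>0$.

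\begin{theorem}
\label{capacity}
Let $(u^{(k)}_n,\Delta_n)$ be stationary ergodic disorders with $|u^{(k)}_n-u_n|\le\varepsilon_k\to0$, and let $\lambda_k$ be their Lyapunov exponents. For every compactly supported positive measure $\mu$ with continuous logarithmic potential,
\begin{equation}
\int\lambda_k\,{\rm d}\mu\to\int\lambda\,{\rm d}\mu .
\label{average}
\end{equation}
In particular, if $\lambda>0$ on a compact set of positive capacity, then $\lambda_k$ does not vanish identically on that set for large $k$.
\end{theorem}

\begin{proof}
The matrices~(\ref{transfer}) are entire in $E$. So $\lambda_k$ and $\lambda$ are non-negative subharmonic functions on $\mathbb C$, with locally uniform upper bounds.

Let $\mathrm{Im}\,E>0$. The quantity $\mathrm{Im}(\bar\psi\psi')$ is continuous at the barriers, and its derivative between them is $-|\psi|^2\,\mathrm{Im}\,E$. Acting on the ratio $\psi'/\psi$, every cell therefore maps the closed lower half-plane into a fixed compact subset of the open one. These maps contract the hyperbolic metric uniformly. The expanding direction is thus a continuous function of the disorder sequence in the product topology, and the Lyapunov exponent is the average of a continuous function of that sequence. It follows that $\lambda_k(E)\to\lambda(E)$ off the real axis, and hence in $L^1_{\rm loc}(\mathbb C)$.

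For subharmonic functions, convergence in $L^1_{\rm loc}$ implies~(\ref{average}) for every such $\mu$~\cite[Theorem 3.2.13]{Hor94}. Finally, every compact set of positive capacity carries a non-zero measure with continuous potential~\cite{Lan72}.
\end{proof}

Taking for $\mu$ the Lebesgue measure on an interval, we see that a fixed energy average of $\lambda$ changes arbitrarily little when $\varepsilon$ is small. The modified model keeps the averaged inverse localisation length of the original one, up to a small error, even when $\lambda'$ vanishes on a dense set.

\section{Conclusions}
\label{conclu}

We have shown that anomalous localisation in the Kronig-Penney model is tied neither to the band centre nor to the exponent $1/2$. Any finitely dependent disorder satisfying~(\ref{clean}) is arbitrarily close to a mixing disorder which is anomalously localised on a prescribed countable set of band energies. The exponents and amplitudes can be chosen freely, the solutions obey~(\ref{stretched}), and the density of states has the singularity~(\ref{spike}) at each of these energies.

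We have also shown that, for weak disorder, no local rule applied to independent variables can produce such states away from the band centres and edges. Nor can small changes make a positive Lyapunov exponent vanish on a set of positive capacity.

Some questions remain open. We have not decided whether every uncountable compact set of zero capacity can be prescribed. We give no rate of mixing for the modified disorder. Finally, the laws~(\ref{stretched}) and~(\ref{spike}) are not uniform in $j$ or $\varepsilon$, and we have not estimated the scales on which they set in.

\begin{thebibliography}{99}

\bibitem{IKM12} F. M. Izrailev, A. A. Krokhin, N. M. Makarov, Phys. Rep. {\bf 512}, 125 (2012).

\bibitem{HIT10} J. C. Hern\'andez-Herrej\'on, F. M. Izrailev, L. Tessieri, \emph{Anomalous localisation in the aperiodic Kronig-Penney model}, arXiv:1004.4925 (2010).

\bibitem{SS08} C. Sadel, H. Schulz-Baldes, \emph{Positive Lyapunov exponents and localization bounds for strongly mixing potentials}, arXiv:math-ph/0702052.

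\bibitem{THI15} L. Tessieri, I. F. Herrera-Gonz\'alez, F. M. Izrailev, \emph{The band-centre anomaly in the 1D Anderson model with correlated disorder}, arXiv:1506.02016.

\bibitem{Fle77} L. Fleishman, D. C. Licciardello, J. Phys. C {\bf 10}, L125 (1977).

\bibitem{Dys53} F. J. Dyson, Phys. Rev. {\bf 92}, 1331 (1953).

\bibitem{Egg78} T. P. Eggarter, R. Riedinger, Phys. Rev. B {\bf 18}, 569 (1978).

\bibitem{KV17} M. Kotowski, B. Vir\'ag, Commun. Math. Phys. {\bf 352}, 905 (2017).

\bibitem{DSS24} J. De Moor, C. Sadel, H. Schulz-Baldes, \emph{Scaling of the Lyapunov exponent at a balanced hyperbolic critical point}, arXiv:2411.11063.

\bibitem{CGGH25} O. Collin, G. Giacomin, R. L. Greenblatt, Y. Hu, \emph{On the Lyapunov exponent for the random field Ising transfer matrix, in the critical case}, arXiv:2501.08797.

\bibitem{RI99} H. Rieger, F. Igl\'oi, Phys. Rev. Lett. {\bf 83}, 3741 (1999).

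\bibitem{Che05} H. Cheraghchi, S. M. Fazeli, K. Esfarjani, \emph{Localization-delocalization transition in a one-dimensional system with long-range correlated off-diagonal disorder}, arXiv:cond-mat/0507274.

\bibitem{Dun90} D. H. Dunlap, H.-L. Wu, P. W. Phillips, Phys. Rev. Lett. {\bf 65}, 88 (1990).

\bibitem{Rod12} A. Rodriguez, A. Chakrabarti, R. A. R\"omer, \emph{Controlled engineering of extended states in disordered systems}, arXiv:1206.4156.

\bibitem{Kim26} Y. Kim, S. Ghosh, S. Flach, \emph{Disorder-tailored delocalization}, arXiv:2609.15271.

\bibitem{ADZ23} A. Avila, D. Damanik, Z. Zhang, Invent. Math. {\bf 231}, 851 (2023).

\bibitem{PS26} L. Pastur, M. Shamis, \emph{Spectral theory of one-dimensional Schr\"odinger operators with Markov, hidden Markov, and unbounded i.i.d. potentials}, arXiv:2612.35773.

\bibitem{Boc02} J. Bochi, Ergodic Theory Dynam. Systems {\bf 22}, 1667 (2002).

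\bibitem{BV05} J. Bochi, M. Viana, Ann. of Math. {\bf 161}, 1423 (2005).

\bibitem{Nab86} S. N. Naboko, Theor. Math. Phys. {\bf 68}, 646 (1986).

\bibitem{Sim97} B. Simon, Proc. Amer. Math. Soc. {\bf 125}, 203 (1997).

\bibitem{JS72} V. Jurdjevic, H. J. Sussmann, J. Differential Equations {\bf 12}, 313 (1972).

\bibitem{PF92} L. Pastur, A. Figotin, \emph{Spectra of Random and Almost-Periodic Operators} (Springer, Berlin, 1992).

\bibitem{Rib76} K. A. Ribet, Amer. J. Math. {\bf 98}, 751 (1976).

\bibitem{NP89} J. Neveu, J. Pitman, in \emph{S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. {\bf 1372}, 239 (1989).

\bibitem{AD25} A. Avila, D. Damanik, \emph{Dense phenomena for ergodic Schr\"odinger operators: I}, arXiv:2506.14259.

\bibitem{Led86} F. Ledrappier, \emph{Positivity of the exponent for stationary sequences of matrices}, Lecture Notes in Math. {\bf 1186}, 56 (1986).

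\bibitem{DE86} A. Douady, C. J. Earle, Acta Math. {\bf 157}, 23 (1986).

\bibitem{HSW17} A. E. Holroyd, O. Schramm, D. B. Wilson, Ann. Probab. {\bf 45}, 2867 (2017).

\bibitem{Hor94} L. H\"ormander, \emph{Notions of Convexity} (Birkh\"auser, Boston, 1994).

\bibitem{Lan72} N. S. Landkof, \emph{Foundations of Modern Potential Theory} (Springer, Berlin, 1972).

\end{thebibliography}

\end{document}
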